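# Normality of the boundary integral operators of acoustic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the combined potential operator of acoustic scattering, on the boundary of a Lipschitz obstacle in two or three dimensions, is normal only if the obstacle is a ball. Normality at one wavenumber and for one coupling parameter suffices, and the double layer operator is included. If a weight is admitted in the inner product, the connected boundaries which occur are exactly the ellipsoids. For smooth connected boundaries in any dimension, we also characterize the ball by the normality, at one wavenumber, of the single layer, hypersingular or exterior Dirichlet-to-Neumann operator.

## 1. Introduction and Statement of Results

Scattering of time harmonic sound by an obstacle is commonly computed from an integral equation on the boundary. If the operator in this equation is normal, its eigenvalues determine its condition number and numerical range, and they control the convergence of iterative solvers. This is the situation on a circle or a sphere, the examples from which much of the intuition about these equations is drawn. The problem we consider is whether there are any other examples.

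Normality was already an issue in work on the eigenmode expansion method; see Ramm [14]. The computations of Betcke and Spence [5] led to the conjecture that the standard operators are normal only on the boundary of a ball. The closest earlier work is that of Betcke, Phillips and Spence [4]. They obtained such a characterization for the single layer operator, and showed that on an ellipse normality can be recovered by rescaling. To our knowledge the conjecture has remained open for the double layer operator, for the hypersingular operator, and for the combined potential operator which is used in practice. For the Laplace equation, Lim [11] proved that the double layer operator is self-adjoint only for balls.

We need some notation. Throughout, $k>0$ is fixed, and $\Omega\subset\mathbf R^d$, $d\ge2$, is a bounded open set with connected exterior, boundary $\Gamma$ and outer unit normal $\nu$. We call $\Gamma$ *admissible* if it is Lipschitz and $d=2,3$, or if it is of class $C^{1,\alpha}$ and $d\geq4$. The outgoing fundamental solution is $\Phi(x,y)=\Phi(|x-y|)$, where
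$$\Phi(r)=\frac i4\Big(\frac k{2\pi r}\Big)^{d/2-1}H^{(1)}_{d/2-1}(kr).$$
The operators $S$, $D$ and $D'$ on $\Gamma$ have the kernels $\Phi$, $\partial_{\nu(y)}\Phi$ and $\partial_{\nu(x)}\Phi$. The combined potential operators are
$$A_\eta=\tfrac12+D-i\eta S,\qquad A'_\eta=\tfrac12+D'-i\eta S .$$
Our first result proves the conjecture for these operators and, on taking $\eta=0$, for $D$ and $D'$. The obstacle may have several components.

**Theorem 1.** *Let $\Gamma$ be admissible and let $\eta\in\mathbf C$. Then $A_\eta$ is normal on $L^2(\Gamma)$ if and only if $\Omega$ is a ball. The same holds for $A_\eta'$.*

The second result is a converse to the observation about ellipses in [4]. By a *weight* we mean the restriction to $\Gamma$ of a positive function $\rho\in C^\infty(\mathbf R^d)$. We also write $\rho$ for the operator of multiplication by it.

**Theorem 2.** *Let $\Gamma$ be admissible and connected, let $\rho$ be a weight, and let $\eta\in\mathbf C$. Then*
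$$Q=D-i\eta S\rho$$
*is normal on $L^2(\Gamma,\rho\,dS)$ if and only if $\Gamma$ is an ellipsoid $\{(x-x_0)\cdot M(x-x_0)=1\}$ and $\rho$ is a constant multiple of $|M(x-x_0)|^{-1}$.*

The remaining operators equal their transposes, and they require a different method. Let $H$ be the hypersingular operator, which gives the normal derivative of the double layer potential. Let $\Lambda f=-\partial_\nu w$, where $w$ is the outgoing solution of $(\Delta+k^2)w=0$ in the exterior with trace $f$.

**Theorem 3.** *Let $\Gamma$ be connected and of class $C^\infty$, and let $T$ be one of $S$, $H$, $\Lambda$. Then $TT^*=T^*T$ on $C^\infty(\Gamma)$ if and only if $\Gamma$ is a sphere.*

For $T=S$ the characterization of the ball goes back to [4]. Our argument treats the three operators together, at one wavenumber and in every dimension. In all three theorems $k^2$ may be an interior eigenvalue. We have not proved Theorem 3 for Lipschitz or disconnected boundaries.

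Section 2 contains the proofs of Theorems 1 and 2. Theorem 3 is proved in Section 3, first in dimension two and then in higher dimensions.

## 2. The Double Layer and Combined Operators

We use the following known facts.

**(a)** On a Lipschitz boundary, $DS=SD'$ on $L^2$, and $S\Lambda=\frac12-D$ on $W^{1,2}$. The null space of $S$ consists of the normal derivatives of the interior Dirichlet eigenfunctions with eigenvalue $k^2$. It is invariant under complex conjugation, and $D'=\frac12$ on it. See [6, Section 2].

**(b)** On a Lipschitz boundary there is a $p>2$ with these properties. The operator $D$ is bounded on $L^p$. The map $S:L^q\to W^{1,q}$ is Fredholm of index zero for $q=2,p$. The operator $\frac12-D$ is Fredholm of index zero on $L^2$ and on $W^{1,p}$. For the Laplacian see [16, 7]; the wavenumber and the interaction between components contribute compact operators. Since the indices agree and the inclusions are dense, neither null space depends on which of the two spaces is used.

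**(c)** Let $\Gamma\in C^{m,\alpha}$, with $m\ge1$ and $0<\alpha<1$. Then $D$ preserves $C^{m-1,\alpha}$ and $S$ maps it into $C^{m,\alpha}$. If $\varphi\in L^2$ and $S\varphi\in C^{m,\alpha}$, then $\varphi\in C^{m-1,\alpha}$. If $f\in W^{1,2}$ and $\Lambda f\in C^{m-1,\alpha}$, then $f\in C^{m,\alpha}$. These are the Schauder estimates for potentials and for the Dirichlet and Neumann problems [12].

**(d)** On a smooth boundary all our operators are classical pseudodifferential operators [9]. The principal symbols of $S$, $H$ and $\Lambda$ are $1/(2|\xi|)$, $-|\xi|/2$ and $|\xi|$. The operators $D$ and $D'$ have order at most $-1$.

Let $\Gamma$ be admissible, but not necessarily connected. Put $R=S\rho$. A bar denotes the operator with the conjugate kernel, and a dagger denotes the adjoint in $L^2(\rho\,dS)$. Thus
$$Q^\dagger=\rho^{-1}\overline{D'}\rho+i\bar\eta\,\overline R .$$
Everything in this section rests on one identity.

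**Proposition 2.1.** *If $Q$ is normal, then*
$$Q^\dagger R=R\,\overline Q. \tag{1}$$

*Proof.* The operator $Q^\sharp=\overline{Q^\dagger}=\rho^{-1}D'\rho-i\eta R$ is also normal, and its adjoint is $\overline Q$. By (a), $QR=RQ^\sharp$. The Fuglede–Putnam theorem [13] states that a bounded operator which intertwines two bounded normal operators also intertwines their adjoints. This gives (1). ∎

**Proposition 2.2.** *If $Q$ is normal, then $\Gamma$ is of class $C^\infty$.*

*Proof.* Let $v\in\ker R=\rho^{-1}\ker S$. By (a), $Q^\dagger v=v/2$. Normality gives $Qv=v/2$, that is, $Dv=v/2$. Hence $v\in W^{1,p}$ by (b), and $S\Lambda v=0$ by (a).

Let $f$ be the restriction to $\Gamma$ of a smooth function, and let $v$ be its orthogonal projection on $\ker R$ in $L^2(\rho\,dS)$. Then $f-v$ lies in $W^{1,p}$ and annihilates $\ker S$. Since $S$ equals its transpose, (b) gives $f-v=R\varphi$ with $\varphi\in L^p$. By (1),
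$$Q^\dagger f=R\,\overline Q\varphi+\tfrac12v\in W^{1,p}. \tag{2}$$

Fix $x_0\in\Gamma$ and suppose that $f$ vanishes near $x_0$. Then $W=\int_\Gamma\overline{\Phi(\cdot,y)}f(y)\rho(y)\,dS(y)$ is smooth in a neighborhood of $x_0$ in $\mathbf R^d$. On $\Gamma$ near $x_0$ we have
$$Q^\dagger f=\rho^{-1}\nu\cdot\nabla W+i\bar\eta W. \tag{3}$$
As $f$ varies, the vectors $\nabla W(x_0)$ span $\mathbf C^d$. Otherwise, since $\Phi'(r)\neq0$ for $r>0$, some $e\ne0$ would satisfy $e\cdot(y-x_0)=0$ on $\Gamma$, and $\Gamma$ would lie in a hyperplane. Using (3) for $d$ suitable functions $f$, we can therefore solve for $\nu$, and we find that $\nu\in W^{1,p}$ near $x_0$. When $d\le3$ we have $p>d-1$, so $\nu$ is Hölder continuous. Thus $\Gamma\in C^{1,\alpha}$ in every case.

Suppose now that $\Gamma\in C^{m,\alpha}$. From $S\Lambda v=0$ and (c) we obtain $\Lambda v\in C^{m-1,\alpha}$, then $v\in C^{m,\alpha}$, and then $\varphi\in C^{m-1,\alpha}$. So the function in (2) lies in $C^{m,\alpha}$, and by (3) so does $\nu$. Hence $\Gamma\in C^{m+1,\alpha}$, and induction completes the proof. ∎

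Next put $N=\nu/\rho$ and
$$b(x,y)=\big(N(x)+N(y)\big)\cdot(x-y),\qquad x,y\in\Gamma .$$
The equation $b=0$ expresses the Joachimsthal integral of the billiard in an ellipsoid, and Arnold and Tabachnikov [2] showed that it characterizes quadrics. We obtain it only to infinite order on the diagonal, so we give a direct argument.

**Proposition 2.3.** *If $Q$ is normal, then every component of $\Gamma$ is an ellipsoid on which $\rho$ has the form stated in Theorem 2.*

*Proof.* By Proposition 2.2 we may use (d). The function $\operatorname{Im}\Phi(x,y)$ is smooth, so $S$, $D$ and $D'$ differ from their conjugates by smoothing operators. Put $Y=D-\rho^{-1}D'\rho$. When (1) is subtracted from $QR=RQ^\sharp$, the terms containing $\eta$ cancel modulo smoothing operators. What remains says that
$$YR+RY\quad\text{is smoothing.}$$
If $Y$ had a nonzero principal symbol $\tau$ of some order, this operator would have the nonzero principal symbol $\rho\tau/|\xi|$. So $Y$ is smoothing.

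The kernel of $Y$ with respect to $\rho\,dS$ is $-b(x,y)\Phi'(r)/r$, where $r=|x-y|$. There are entire functions $a$ and $c$, not vanishing at $0$, such that
$$\operatorname{Re}\frac{\Phi'(r)}r=\begin{cases}r^{-d}a(r^2),&d\text{ odd},\\ r^{-d}a(r^2)+c(r^2)\log r,&d\text{ even}.\end{cases}$$
Let $y=\gamma(t)$ be a regular curve in $\Gamma$ with $\gamma(0)=x$, so that $r$ is $|t|$ times a positive smooth function. Multiply the real part of the kernel by $t^d$. We find that $b(x,\gamma(t))\operatorname{sgn}t$ is smooth if $d$ is odd, and that $t^db(x,\gamma(t))\log|t|$ is smooth if $d$ is even. In both cases $b(x,\gamma(t))$ is flat at $t=0$. Hence all derivatives of $b$ vanish on the diagonal.

Define $X=(x,1)$ and $\Xi=(N,-N\cdot x)$, with values in $\mathbf R^{d+1}$. Then
$$b(x,y)=\Xi(y)\cdot X(x)-\Xi(x)\cdot X(y)$$
is the standard symplectic pairing of the values of $(X,\Xi)$ at $x$ and $y$. At each point, therefore, the derivatives of $(X,\Xi)$ of all orders $\geq0$ span an isotropic subspace, whose dimension is at most $d+1$.

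Let $O$ be a component of the open set where the second fundamental form is nonzero. On $O$ the derivatives of $X$ of order at most two span $\mathbf R^{d+1}$. So the isotropic subspace has dimension $d+1$, it is spanned by derivatives of order at most two, and it is the graph of a symmetric matrix $B$. As it also contains the third derivatives, it is constant on $O$. Thus on $O$ we have $\Xi=BX$ and $X\cdot BX=0$, and $N$ is half the gradient of $X\cdot BX$ with respect to $x$. The Gauss curvature of this quadric is $-\det B/|N|^{d+1}$.

Every component of $\Gamma$ has a point of nonzero Gauss curvature. Choose $O$ to contain such a point. Then $\det B\neq0$, and since $|N|=1/\rho$ the curvature is bounded away from zero on $O$. So $O$ is closed, and it is the whole component. A nondegenerate quadric with a compact component is an ellipsoid, and $\rho=1/|N|$ has the asserted form. ∎

**Proof of Theorem 2.** Necessity is Proposition 2.3. Sufficiency follows from the classical separation of variables in confocal coordinates, which we recall.

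Let $\Gamma=\{\sum x_i^2/a_i=1\}$. After transfer to the unit sphere, $Q$ depends continuously in norm on $k$ and the $a_i$. We may therefore assume that $a_1<\dots<a_d$ and that $k^2$ is not a Dirichlet eigenvalue. For $\omega\in S^{d-1}$ put
$$x_i=\sqrt{a_i+t}\;\omega_i,\qquad q=\sum_i\frac{\omega_i^2}{a_i+t},\qquad \delta=\prod_i\sqrt{a_i+t}.$$
The $t$-lines are orthogonal to the ellipsoids $t=\text{const}$, and $dx=\frac12\delta q\,dt\,d\omega$. On $\Gamma$, where $t=0$, we may take $\rho=q^{-1/2}$. Then $\rho\,dS=\delta\,d\omega$ and $\partial_\nu=2\rho\,\partial_t$. With $L_{ij}=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i}$ we have
$$q(\Delta+k^2)=\frac4\delta\,\partial_t\,\delta\,\partial_t+\sum_i\frac{F_i}{a_i+t},\qquad F_i=k^2\omega_i^2+\sum_{j\ne i}\frac{L_{ij}^2}{a_j-a_i}. \tag{4}$$

The $F_i$ are the commuting integrals of the quantum Neumann system [15]. Their commutativity can be checked from the fact that $L_{ij}$ commutes with $\omega_i^2+\omega_j^2$ and with $L_{ij}^2+L_{il}^2+L_{jl}^2$. The operator $\sum F_i/a_i$ is elliptic. Hence the $F_i$ have a real orthonormal basis of joint eigenfunctions, each even or odd in $\omega_1$. By (4), the coefficient $y(t)$ of a Helmholtz solution with respect to a basis element satisfies a real second order ordinary differential equation.

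Take the exterior or the interior solution whose trace is a basis element $e$. We claim that its coefficient $y$ with respect to any other basis element $e'$ vanishes. In both cases $y=0$ at $t=0$.

For the exterior solution, $\delta\operatorname{Im}(\bar yy')$ is constant, and hence zero. By the radiation condition, the solution $y(t)e'(\omega)$ is then $o(|x|^{(1-d)/2})$, and Rellich's lemma gives $y=0$.

For the interior solution, use the variable $\tau$ with $\tau^2=a_1+t$ and $x_1=\tau\omega_1$. The differential equation is regular at $\tau=0$, and $y$ has the parity of $e'$ as a function of $\tau$. So $y$ is determined up to a constant factor. The interior solution with trace $e'$ supplies such a function which does not vanish at $t=0$. Hence again $y=0$.

It follows that $\rho^{-1}\Lambda$ and $\rho^{-1}\Lambda^-$ are diagonal in our basis, where $\Lambda^-$ is the interior Dirichlet-to-Neumann map. By the jump relation and (a), $R^{-1}=\rho^{-1}(\Lambda+\Lambda^-)$ and $D=\frac12-R\rho^{-1}\Lambda$. So $Q$ is diagonal, and therefore normal. ∎

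### 2.1 Proof of Theorem 1

On a sphere the operators are diagonal in spherical harmonics. Since $A'_\eta=\overline{A_\eta^*}$, for the converse we may assume that $Q$ is normal, with $\rho=1$. The function $|M(x-x_0)|$ is constant on the ellipsoid only if all its axes are equal. By Proposition 2.3, $\Omega$ is then a union of balls with disjoint closures. We suppose that there are at least two, and derive a contradiction from (1).

Let $\Gamma_1,\Gamma_2$ be a pair of the spheres at minimal distance $g>0$. Denote their centers by $c_1,c_2$ and their radii by $R_1,R_2$, and put $\ell=|c_1-c_2|=R_1+R_2+g$. Let $j_m(r)$ be the multiple of $r^{1-d/2}J_{m+d/2-1}(kr)$ with leading term $r^m$. Then $j_m(r)=r^m(1+O(1/m))$ on bounded intervals. For $r_1+r_2<\ell$ we have
$$\Phi(c_1+r_1\omega,\;c_2+r_2\omega')=\sum_{m,n\geq0}j_m(r_1)j_n(r_2)B_{mn}(\omega,\omega'), \tag{5}$$
where $B_{mn}$ is a spherical harmonic of degree $m$ in $\omega$ and of degree $n$ in $\omega'$. Consequently, in the $L^2$ norm,
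$$\|B_{mn}\|\le C(r_1,r_2)\,r_1^{-m}r_2^{-n}\qquad\text{whenever }r_1+r_2<\ell. \tag{6}$$
Since $\operatorname{Im}\Phi$ is entire, the coefficients of $\overline\Phi$ differ from $B_{mn}$ by terms which decay faster than any exponential.

Choose $t_0\neq R_1/(R_1+R_2)$ with $R_1<t_0\ell<R_1+g$. Choose $g'<g$ so that
$$t_0\ell<R_1+g',\qquad (1-t_0)\ell<R_2+g'.$$
Let $m,n\to\infty$ with $m/(m+n)$ in a small open interval $I$ about $t_0$. Then $\lambda=mR_2/(nR_1)$ stays away from $0$, $1$ and $\infty$.

Consider the $(m,n)$ component of the kernel of $Q^*S-S\overline Q=0$ on $\Gamma_1\times\Gamma_2$, and split the intermediate integration among the spheres. On harmonics of degree $m$ on $\Gamma_1$, the diagonal blocks of $S$ and $Q$ act as $R_1/(2m)+O(m^{-2})$ and $O(1/m)$. Also $j_m'(R_1)/j_m(R_1)=m/R_1+O(1)$. The corresponding statements hold on $\Gamma_2$. So $\Gamma_1$ and $\Gamma_2$ together contribute
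$$j_m(R_1)j_n(R_2)\Big(\frac{\lambda-\lambda^{-1}}2+O(1/m)\Big)B_{mn},$$
apart from a superexponentially small term.

If $z$ lies on any other sphere, then $\Phi(\cdot,z)$ solves the Helmholtz equation in the ball of radius $R_i+g$ about $c_i$, for $i=1,2$. The other spheres therefore contribute at most $C\big(\frac{R_1}{R_1+g'}\big)^m\big(\frac{R_2}{R_2+g'}\big)^n$. Hence
$$\|B_{mn}\|\le C(R_1+g')^{-m}(R_2+g')^{-n}\qquad\text{if }\tfrac m{m+n}\in I. \tag{7}$$

We claim that $(t_0\ell)^m((1-t_0)\ell)^n\|B_{mn}\|$ decays exponentially in $m+n$. For ratios in $I$ this follows from (7). If $t_1\in[0,1]\setminus I$, the function $t^{t_1}(1-t)^{1-t_1}$ attains its maximum only at $t=t_1$. So there are $r_1,r_2>0$ with $r_1+r_2<\ell$ and
$$(t_0\ell/r_1)^{t_1}\big((1-t_0)\ell/r_2\big)^{1-t_1}<1 .$$
Then (6) proves the claim for ratios near $t_1$, and compactness proves it in general.

The maximum norm of $B_{mn}$ exceeds its $L^2$ norm by at most a polynomial factor. So the series (5) is bounded for $r_1<t_0\ell$ and $r_2<(1-t_0)\ell$. But these two balls touch, and $\Phi$ is unbounded near the diagonal. This contradiction proves the theorem. ∎

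## 3. The Symmetric Operators

In this section $\Gamma$ is smooth and connected. On a sphere, $S$, $H$ and $\Lambda$ are diagonal in spherical harmonics, so only necessity in Theorem 3 is at issue. For each of these operators $T^*=\overline T$ differs from $T$ by a smoothing operator. The symbol of $[T,T^*]$ thus vanishes to all orders on every boundary, and the information has to come from the far field.

Let $Gf\in L^2(S^{d-1})$ be the far field pattern of the outgoing solution with trace $f$. We normalize it so that $\Phi(\cdot,y)$ has the pattern $e^{-ik\theta\cdot y}$. The operator $G$ is bounded on $L^2(\Gamma)$, and it is injective by Rellich's lemma.

**Proposition 3.1.** *Suppose that $T$ commutes with $T^*$. Then there exist*

- *a self-adjoint pseudodifferential operator $P$ with principal symbol $|\xi|$, and an orthonormal basis with $Pu_j=\mu_ju_j$ and $\mu_j\ge2$;*
- *an invertible pseudodifferential operator $L$, with $L-I$ of order $-1$;*
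- *an integer $j_0$,*

*such that the functions $GLu_j$, $j>j_0$, are mutually orthogonal.*

*Proof.* The operator $\operatorname{Re}T=(T+T^*)/2$ is elliptic of order $\pm1$. Its eigenspaces are finite dimensional, consist of smooth functions, and are preserved by $\operatorname{Im}T$. Let $u_j$ be an orthonormal basis of joint eigenfunctions. Only finitely many of them are annihilated by $T$.

We have $\operatorname{Im}\Phi(x,y)=c\int_{S^{d-1}}e^{ik\theta\cdot(x-y)}d\theta$ with $c>0$. This and Green's formula give
$$\operatorname{Im}S=c\,(GS)^*GS,\qquad \operatorname{Im}H=c\,(G\Lambda^{-1}H)^*G\Lambda^{-1}H,\qquad \operatorname{Im}\Lambda=-c\,G^*G .$$
With finitely many exceptions, the $Gu_j$ are therefore orthogonal if $T=S$ or $T=\Lambda$, and the $G\Lambda^{-1}u_j$ are orthogonal if $T=H$.

For $T=S,H,\Lambda$, take $P$ to be $(2\operatorname{Re}S)^{-1}$, $-2\operatorname{Re}H$, $\operatorname{Re}\Lambda$ respectively. On the finitely many $u_j$ where its eigenvalue is undefined or less than $2$, redefine it to be $2$. Take $L=\Lambda^{-1}P$ if $T=H$, and $L=I$ otherwise. ∎

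We write $F=GL$ and $s_j=\|Fu_j\|>0$. Let $w_j$ be the outgoing solution with trace $Lu_j$. Two estimates will give lower bounds for $s_j$. The first is the logarithmic convexity argument used for backward uniqueness [3].

**Proposition 3.2.** *Let $B(t)$, $0\le t\le t_1$, be a smooth family of self-adjoint first order pseudodifferential operators on a closed manifold, with positive principal symbols. Let $E(t)$ be uniformly bounded on $L^2$. Let $v$ be a smooth solution of $v'=-(B+E)v$ with $v(t)\ne0$ for all $t$, and put $n(t)=\langle Bv,v\rangle/\|v\|^2$. Then for $0\le t_0\le t_1$,*
$$\|v(t_1)\|\ge\|v(t_0)\|\,e^{-C(|n(t_0)|+1)} .$$
*If $B$ is independent of $t$, the exponent may be replaced by $-(t_1-t_0)n(t_0)-C$. The constants do not depend on $v$ or $t_0$.*

*Proof.* Put $e=v/\|v\|$. Then $(\log\|v\|)'=-n-\operatorname{Re}\langle Ee,e\rangle$, and
$$n'=\langle B'e,e\rangle-2\|(B-n)e\|^2-2\operatorname{Re}\langle(B-n)e,Ee\rangle\le\langle B'e,e\rangle+\|E\|^2 .$$
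By Gårding's inequality, $\langle B'e,e\rangle\le C(n+C)$. Both assertions follow by integration. ∎

The second is a form of the usual passage from the far field to the near field; compare [10].

**Proposition 3.3.** *Let $\overline\Omega\subset\{|x|<R_0\}$ and $R_0<R_1<R_2$. If $w$ is outgoing with trace $f$, then for every integer $l\ge1$,*
$$\sup_{R_1\le|x|\le R_2}|w|\le(Cl)^l\|Gf\|+C(R_0/R_1)^l\|f\|. \tag{8}$$
*Moreover, the part of $Gf$ in spherical harmonics of degree greater than $l$ has norm at most $(C/l)^l\|f\|$.*

*Proof.* Choose $r_0<R_0$ with $\overline\Omega\subset\{|x|<r_0\}$. The norm of $w$ on $|x|=r_0$ is at most $C\|f\|$. For $r\geq r_0$, the component of $w$ of degree $m$ is $h_m(r)(Gf)_m(\theta)$, where $h_m$ is a normalized Hankel function. For $r_0\le r\le R_2$ and $m\geq1$, the large order asymptotics give
$$(m/C)^m\le|h_m(r)|\le(Cm)^m,\qquad |h_m(r)/h_m(r_0)|\le C(r_0/r)^m .$$
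To obtain (8), use the upper bound on $h_m$ for $m\le l$ and the bound on the quotient for $m>l$. The lower bound at $r=r_0$ gives the last assertion. ∎

**Proof of Theorem 3 for $d=2$.** After a dilation, $\Gamma$ has length $2\pi$. Let $\psi$ map $\{|\zeta|>1\}$ conformally onto the exterior, with $\psi(\infty)=\infty$, and put $a(\theta)=|\psi'(e^{i\theta})|$. The mean of $a$ is $1$. If $a$ is constant, then so is the bounded harmonic function $\log|\psi'|$, and $\Gamma$ is a circle. Suppose that $a$ is not constant. Chebyshev's integral inequality then gives
$$\beta_0:=\frac{\int ae^{-2a}\,d\theta}{\int e^{-2a}\,d\theta}<1 .$$
Fix $\beta_0<\beta_1<\beta_2<\beta_3<1$.

The function $v_j(t,\theta)=w_j(\psi(e^{t+i\theta}))$ satisfies $v_j'=-(B+E(t))v_j$ with $B=|\partial_\theta|$. Here $B+E(t)$ is the rescaled Dirichlet-to-Neumann map of the curve $\psi(|\zeta|=e^t)$, so $E(t)$ is a smooth family of order zero. No $v_j(t,\cdot)$ vanishes identically, by exterior uniqueness and analyticity. Duhamel's formula gives
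$$v_j(1/\mu_j)=e^{-B/\mu_j}u_j+O(\mu_j^{s-1})\quad\text{in }H^s,\qquad s=0,1. \tag{9}$$

Every semiclassical measure of the $u_j$ is a probability measure on the unit cosphere bundle, invariant under the geodesic flow [17, Chapter 5]. It is thus a multiple of arclength on each of the two components. On these components the symbol of $B$ equals $a$. It follows that
$$\langle\chi(B/\mu_j)u_j,u_j\rangle_{L^2(d\theta)}\to\frac1{2\pi}\int\chi(a)\,d\theta$$
for continuous $\chi$ vanishing at infinity. With (9), this shows that $\|v_j(1/\mu_j)\|$ has a positive limit, and that $n(1/\mu_j)/\mu_j\to\beta_0$. Proposition 3.2 then yields, for each fixed $t_1>0$ and all large $j$,
$$\|v_j(t_1)\|\ge c(t_1)\,e^{-\beta_1\mu_jt_1}.$$

For large $t_1$, the curve $\psi(|\zeta|=e^{t_1})$ lies in an annulus with inner radius $R_1=c_0e^{t_1}$, where $c_0$ is independent of $t_1$. Fix $t_1$ so large that $\beta_2\log(R_1/R_0)>\beta_1t_1$. Apply (8) with $l=\lceil\beta_2\mu_j\rceil$. Its last term can be absorbed, and we obtain
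$$s_j\ge\exp(-\beta_2\mu_j\log\mu_j-C\mu_j). \tag{10}$$

Now let $\mu$ be large and put $l=\lceil\beta_3\mu\rceil$. By Weyl's law, the $u_j$ with $j>j_0$ and $\mu_j\le\mu$ span a space of dimension $2\mu+o(\mu)$, which exceeds $2l+1$. So it contains a unit vector $u$ for which $Fu$ has no harmonics of degree at most $l$. Proposition 3.3 gives $\|Fu\|\le(C/l)^l$. On the other hand, (10) and the orthogonality of the $Fu_j$ give $\|Fu\|\ge\exp(-\beta_2\mu\log\mu-C\mu)$. Since $\beta_2<\beta_3$, this is impossible for large $\mu$. ∎

In higher dimensions we compare a trace computed on $\Gamma$ with a trace computed in the far field. The exceptional indices $j\le j_0$ produce an error of bounded rank but possibly very large norm. The next proposition controls it.

**Proposition 3.4.** *Let $A,B$ be square matrices with $\operatorname{rank}(A-B)\le r$. Suppose that $\|A\|$ and the spectral radius of $B$ are at most $M$. Then*
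$$|\operatorname{tr}(A-B)|\le4Mr\log(2+\|B\|/M).$$

*Proof.* On the disk $|z|\le1/(2M)$ the function
$$h(z)=\frac{\det(I-zB)}{\det(I-zA)}=\det\big(I+z(I-zA)^{-1}(A-B)\big)$$
is holomorphic, has no zeros, and is bounded by $(2+\|B\|/M)^r$. Also $h(0)=1$ and $h'(0)=\operatorname{tr}(A-B)$. Apply the Borel–Carathéodory inequality to $\log h$. ∎

**Proof of Theorem 3 for $d>2$.** We first show that
$$s_j\ge\exp(-C\mu_j\log\mu_j). \tag{11}$$
For $0\le t\le t_1$, with $t_1$ small, let $\Gamma_t$ be the outer parallel hypersurface at distance $t$. The function $v(t,x)=w_j(x+t\nu(x))$ satisfies $v'=-\Lambda_tv$, where $\Lambda_t$ is the exterior Dirichlet-to-Neumann map of $\Gamma_t$ transferred to $\Gamma$. Proposition 3.2, with $B=\operatorname{Re}\Lambda_t$, gives $\sup_{\Gamma_{t_1}}|w_j|\ge e^{-C\mu_j}$.

The $w_j$ are uniformly bounded on compact subsets of the exterior, which is connected. Iterating the three spheres inequality [1] therefore gives
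$$\sup_{\Gamma_{t_1}}|w_j|\le C\Big(\sup_{R_1\le|x|\le R_2}|w_j|\Big)^\alpha$$
for some $\alpha>0$. Now (8), with $l$ the integer part of a sufficiently large fixed multiple of $\mu_j$, proves (11).

If $w$ is outgoing with trace $f$, then $\partial_aw$ is outgoing. Its far field is $ik\theta_aGf$, and its trace is $(\nabla_\Gamma f)_a-\nu_a\Lambda f$. After conjugation by $L$, we obtain first order pseudodifferential operators $Z_1,\dots,Z_d$ with
$$FZ_a=ik\theta_aF. \tag{12}$$
Identifying covectors with tangent vectors, their principal symbols are the components of
$$z(x,\xi)=i\xi-|\xi|\nu(x)\in\mathbf C^d .$$
For the bilinear dot product, $z\cdot z=0$.

The functions $g_j=Fu_j/s_j$, $j>j_0$, are orthonormal. Define a unitary operator $V_t$ on $L^2(S^{d-1})$ by $V_tg_j=e^{it\mu_j}g_j$, and as the identity on the orthogonal complement of the $g_j$. Then $Fe^{itP}-V_tF$ has rank at most $j_0$. Fix $t$ and put
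$$X=\sum_ae^{-itP}Z_ae^{itP}Z_a,\qquad \widehat X=-k^2\sum_aV_{-t}\theta_aV_t\theta_a .$$
By (12), $FX-\widehat XF$ has rank at most $2dj_0$. Moreover $\|\widehat X\|\le dk^2$. By Egorov's theorem, $X$ is a pseudodifferential operator of order two. Its principal symbol is $(z\circ\phi_t)\cdot z$, where $\phi_t$ is the geodesic flow with the appropriate orientation of time.

On the index set $\{j>j_0:\mu_j\le\mu\}$ consider the matrices
$$A_{lj}=\langle Xu_j,u_l\rangle,\qquad B_{lj}=s_l^{-1}\langle\widehat Xg_j,g_l\rangle s_j .$$
If $\Pi$ is the orthogonal projection on the span of $u_1,\dots,u_{j_0}$, then
$$s_l(A-B)_{lj}=\big\langle(FX-\widehat XF-F\Pi X)u_j,\,g_l\big\rangle .$$
So $A-B$ has rank at most $(2d+1)j_0$. Since $X$ has order two, $\|A\|\le C\mu^2$.

The matrix $B$ is similar to a compression of $\widehat X$. Its spectral radius is therefore at most $dk^2$, and $\operatorname{tr}B=O(\mu^{d-1})$ by Weyl's law. By (11), $\|B\|\le\exp(C\mu\log\mu)$. Proposition 3.4 now gives
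$$\operatorname{tr}A=O(\mu^{d-1})+O(\mu^3\log\mu)=o(\mu^{d+1}),$$
because $d\ge3$.

The local Weyl law [8, Section 29.1] states that $\mu^{-d-1}\sum_{\mu_j\le\mu}\langle Xu_j,u_j\rangle$ tends to a positive constant times the integral of the principal symbol of $X$ over the unit cosphere bundle. We conclude that
$$\int_{S^*\Gamma}(z\circ\phi_t)\cdot z=0\qquad\text{for every }t. \tag{13}$$

Differentiate (13) twice at $t=0$. From $z\cdot z=0$ we have $\ddot z\cdot z=-\dot z\cdot\dot z$, where dots above a letter denote derivatives along the flow. Let $W=d\nu$ be the shape operator. A unit speed geodesic with velocity $\xi$ has acceleration $-(W\xi\cdot\xi)\nu$. Hence $\dot z=\mp\big(i(W\xi\cdot\xi)\nu+W\xi\big)$, and
$$\int_{S^*\Gamma}\big(|W\xi|^2-(W\xi\cdot\xi)^2\big)=0 .$$
The integrand is nonnegative, so it vanishes identically. Thus every tangent vector is an eigenvector of $W$, and $\Gamma$ is totally umbilic. Since $\Gamma$ is compact and connected, of dimension at least two, it is a sphere. ∎

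## References

1. G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009), 123004.
2. M. Arnold and S. Tabachnikov, *Remarks on Joachimsthal integral and Poritsky property*, Arnold Math. J. 7 (2021).
3. C. Bardos and L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal. 50 (1973), 10–25.
4. T. Betcke, J. Phillips and E. A. Spence, *Spectral decompositions and nonnormality of boundary integral operators in acoustic scattering*, IMA J. Numer. Anal. 34 (2014), 700–731.
5. T. Betcke and E. A. Spence, *Numerical estimation of coercivity constants for boundary integral operators in acoustic scattering*, SIAM J. Numer. Anal. 49 (2011), 1572–1601.
6. S. N. Chandler-Wilde, I. G. Graham, S. Langdon and E. A. Spence, *Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering*, Acta Numer. 21 (2012), 89–305.
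7. B. E. J. Dahlberg and C. E. Kenig, *Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains*, Ann. of Math. 125 (1987), 437–465.
8. L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.
9. G. C. Hsiao and W. L. Wendland, *Boundary Integral Equations*, Springer, 2008.
10. V. Isakov, *Stability estimates for obstacles in inverse scattering*, J. Comput. Appl. Math. 42 (1992), 79–88.
11. M. Lim, *Symmetry of a boundary integral operator and a characterization of a ball*, Illinois J. Math. 45 (2001), 537–543.
12. C. Miranda, *Partial Differential Equations of Elliptic Type*, 2nd ed., Springer, 1970.
13. C. R. Putnam, *On normal operators in Hilbert space*, Amer. J. Math. 73 (1951), 357–362.
14. A. G. Ramm, *Theoretical and practical aspects of singularity and eigenmode expansion methods*, MRC Technical Summary Report 2051, University of Wisconsin–Madison, 1980.
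15. J. A. Toth, *Various quantum mechanical aspects of quadratic forms*, J. Funct. Anal. 130 (1995), 1–42.
16. G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984), 572–611.
17. M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
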